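\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title[Hedgehog solutions]{A short proof of global wellposedness for
hedgehog solutions of the $(3+1)$ Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Li's theorem that hedgehog solutions of the
$(3+1)$-dimensional Skyrme model with large Sobolev data are global. The a
priori bound comes from energy conservation, d'Alembert's formula and one
Gronwall inequality. No Strichartz estimate is used.
\end{abstract}

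\maketitle

\section{Introduction}

The Skyrme model \cite{Sk} describes baryons as solitons of a pion field
$U:\R^{3+1}\to SU(2)$. With $L_\mu=U^\dagger\partial_\mu U$, its Lagrangian
combines the sigma model term $\operatorname{Tr}(L_\mu L^\mu)$ with the quartic
term $\operatorname{Tr}([L_\mu,L_\nu][L^\mu,L^\nu])$. A hedgehog is a field
\[
U(t,x)=I_2\cos f(t,r)-i\,\frac{x\cdot\sigma}{r}\,\sin f(t,r),\qquad r=|x|,
\]
where $\sigma$ is the vector of Pauli matrices. Once the coupling constant is
scaled to $1$, the field equation for a hedgehog reads
\begin{equation}\label{eq:f}
\begin{split}
\cS[f]:={}&(r^2+2\sin^2 f)(f_{tt}-f_{rr})-2rf_r\\
&+\sin(2f)\Bigl(1+f_t^2-f_r^2+\frac{\sin^2f}{r^2}\Bigr)=0 .
\end{split}
\end{equation}
We fix an integer $N_1\ge0$ and require $f(t,0)=N_1\pi$ and $f(t,\infty)=0$. The
energy is
\begin{equation}\label{eq:E}
E=\int_0^\infty e\,dr,\qquad
e=\frac12(r^2+2\sin^2f)(f_t^2+f_r^2)+\sin^2f+\frac{\sin^4f}{2r^2}.
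\end{equation}
On radial functions we write
$\square_d=\partial_{tt}-\partial_{rr}-\frac{d-1}{r}\partial_r$.

Li \cite{Li} proved that sufficiently regular solutions of \eqref{eq:f} exist
for all time, whatever the size of the data. The precise statement is
Theorem \ref{thm:main} below. Our purpose is to give a short, self-contained
proof of it.

\medskip
\noindent\textbf{Steps of the proof}

\medskip
\noindent
Step 1. Reduction to an $L^\infty$ bound.

Li's change of unknown turns \eqref{eq:f} into a radial equation
$\square_5\Phi=F(x,\Phi)$ with no derivatives on the right. We carry out the
local theory for this equation. As a result, only the size of the solution has
to be controlled, and not that of its derivatives.

\medskip
\noindent
Step 2. A pointwise bound from the energy.

The energy dominates $\int\sin^2f\,f_r^2\,dr$, so $\sin^2f\le2\sqrt{Er}$ by
Cauchy--Schwarz. Hence $F$ acts on $\Phi$ like a potential of size $r^{-3/2}$.

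\medskip
\noindent
Step 3. Descent to dimension $3$.

The operator $D=r\partial_r+3$ satisfies $D\,\square_5=\square_3\,D$, and
$3\Phi$ is an average of $D\Phi$. The bound of Step 2 survives the application
of $D$:
\[
|\square_3 (D\Phi)|\lesssim r^{-3/2}M(t),\qquad
M(t)=1+\|D\Phi(t)\|_{L^\infty}.
\]
In dimension $3$ the fundamental solution is positive, and we obtain
\[
M(t)\lesssim 1+\int_0^t(t-s)^{-1/2}M(s)\,ds .
\]
So $M$ cannot blow up, and the theorem follows.

\medskip
\noindent\textbf{Relation to other works}

\begin{enumerate}
\item Without the quartic term one has equivariant wave maps into
$\mathbb S^3$, which can blow up \cite{Sh}. For \eqref{eq:f} with small data,
global existence and scattering are due to Geba, Nakanishi and Rajeev
\cite{GNR}.

\item The transformation in Step 1 and the identity in Lemma \ref{lem:Phi} are
due to Li \cite{Li}. His proof bounds $\Phi$ in $H^1$ by means of the sharp
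Hardy inequality. It then climbs to $H^4$ through Strichartz and energy
estimates for three successive time derivatives of $\Phi$. Geba and Grillakis
\cite{GG} streamlined this scheme and extended it to $H^s$, $s>7/2$. We need no
a priori Sobolev bound on $\Phi$ before the $L^\infty$ bound.

\item The closest work is that of Jeong \cite{Je}, whose normalization of Li's
transformation we use. He shows that the energy controls $\Phi$ in
$\dot H^1$, and that the equation is therefore subcritical near the origin.
Step 2 is a pointwise form of this observation. His results go well beyond
Li's theorem: they include wellposedness for all data of finite energy, and
soliton resolution. His route to Li's theorem identifies the nonlinear energy
space with $\dot H^1\times L^2$, solves the equation there by Strichartz
estimates, justifies energy conservation by approximation, and then proves
persistence of regularity for energy solutions
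\cite[Theorem 1.2 and the remark after it]{Je}. Here Step 3 replaces the whole
theory at the energy level. The only persistence of regularity we need is the
classical one for bounded solutions.

\item The tools in Steps 2 and 3 are known. Pointwise control of an equivariant
map by its energy is familiar from wave maps \cite{STZ}. The intertwining
identity for $D$ is classical; see \cite{BDS,DO} for its use in blowup
problems, and \cite{Sha} for a related operator in a regularity proof.
Estimating solutions in $L^\infty$ through the three-dimensional kernel goes
back to J\"orgens \cite{Jo} and John \cite{John}. What we add is that, for the
Skyrme equation, these tools give a closed linear inequality for the single
quantity $\|D\Phi\|_{L^\infty}$.
\end{enumerate}

\section{Reformulation and statement of the theorem}

From now on $x\in\R^5$, $r=|x|$ and $\jx=(1+r^2)^{1/2}$. Function spaces are
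taken over $\R^5$ unless another domain is shown. Fix a smooth function
$\phi(r)$ equal to $N_1\pi$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
f(t,r)=\phi(r)+r\,g(t,r).
\]
Dividing \eqref{eq:f} by $r(r^2+2\sin^2f)$ gives the equation studied in
\cite{Li}:
\begin{equation}\label{eq:g}
\square_5g=\frac{\phi''}{r}-\frac2r\,g_r
+\frac{2rf_r-\sin(2f)\bigl(1+f_t^2-f_r^2+r^{-2}\sin^2f\bigr)}
{r(r^2+2\sin^2f)} .
\end{equation}
For an integer $k\ge4$ and a time interval $I$, we look for solutions in
\[
X^k(I)=C(I,H^k_\rad)\cap C^1(I,H^{k-1}_\rad).
\]

\begin{prop}[Local theory]\label{prop:local}
Let $k\ge4$ be an integer and $(g_0,g_1)\in H^k_\rad\times H^{k-1}_\rad$. Then
\eqref{eq:g} has a unique maximal solution $g\in X^k([0,T))$, $0<T\le\infty$,
with $(g,g_t)|_{t=0}=(g_0,g_1)$. If $T<\infty$, then
\[
\sup_{0\le t<T}\|\jx g(t)\|_{L^\infty}=\infty .
\]
\end{prop}

\begin{thm}[Global wellposedness]\label{thm:main}
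For every $N_1\ge0$, every integer $k\ge4$ and all
$(g_0,g_1)\in H^k_\rad\times H^{k-1}_\rad$, we have $T=\infty$ in
Proposition \ref{prop:local}.
\end{thm}

Negative times are covered by time reversal. Proposition \ref{prop:local} is
proved in Section \ref{sec:local}, and Theorem \ref{thm:main} in
Section \ref{sec:global}.

\begin{rem}\label{rem:sol}
All computations may be done classically in $r>0$. Indeed, if $w\in X^k(I)$,
then $w$ is $C^1$ on $I\times\R^5$, and $w_{rr}$, $w_{rt}$ are continuous for
$r>0$ by the one-dimensional Sobolev embedding. Let $G$ be radial, continuous
for $r>0$, and $O(r^{-2})$ as $r\to0$ locally uniformly in $t$. The right side
of \eqref{eq:g} is of this kind. Then $\square_5w=G$ holds in distributions if
and only if $w$ is $C^2$ for $r>0$ and satisfies the equation there. The axis
contributes nothing, because after testing in $t$ both sides are locally
integrable functions of $x$.
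\end{rem}

We record the facts about Sobolev spaces that we need. Call
$K\in C^\infty(\R^5\times\R)$ \emph{admissible} if $K(x,z)$ is radial in $x$,
$K(x,0)=0$, and every derivative of $K$ is bounded on $\R^5\times[-R,R]$ for
every $R$. For such $K$ set
\[
\cT_Ku=\jx^{-1}K(x,\jx u).
\]

\begin{lem}\label{lem:Sob}
Let $m\ge3$ be an integer and $u\in H^m_\rad$.
\begin{enumerate}
\item[(i)] $\|\jx^2\partial^\alpha u\|_{L^\infty}\lesssim\|u\|_{H^m}$ for
$|\alpha|\le m-3$.
\item[(ii)] If $K$ is admissible, then $\cT_K:H^m_\rad\to H^m_\rad$ is $C^1$
and Lipschitz on bounded sets. Moreover, for some nondecreasing function $C$,
\[
\|\cT_Ku\|_{H^m}\le C\bigl(\|\jx u\|_{L^\infty}\bigr)\|u\|_{H^m}.
\]
\end{enumerate}
\end{lem}

These are versions of Strauss' radial lemma \cite{St} and of Moser's
inequality. A proof is included in Appendix \ref{app}.

\section{The transformation and the local theory}\label{sec:local}

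For $r>0$ and $y\in\R$ define
\[
a(r,y)=\sqrt{r^2+2\sin^2y},\qquad A=\frac{a^2}{r^2},\qquad
V=\frac12(A-1)(3+A^{-2}).
\]
Given $f$, set
\begin{equation}\label{eq:def}
\Phi=\frac1{r^2}\int_{\phi}^{f}a\,dy,\qquad
F=h+\frac1{r^2}\int_{\phi}^{f}Va\,dy,\qquad
h=-\frac{\cS[\phi]}{r^2a(r,\phi)} .
\end{equation}
The constants $N_1\pi$ and $0$ solve \eqref{eq:f}. Hence $h$ is smooth and
supported in $1\le r\le2$.

\begin{lem}\label{lem:Phi}
If $f$ is $C^2$ for $r>0$, then $r^2(\square_5\Phi-F)=\cS[f]/a(r,f)$ there.
\end{lem}

\begin{proof}
We have $a_r=r/a$ and $a_y=\sin(2y)/a$. Let
\[
b=\frac{\sin 2y}{a}\Bigl(1+\frac{\sin^2y}{r^2}\Bigr)
=\frac{\sin2y}{2}\Bigl(\frac a{r^2}+\frac1a\Bigr),\qquad
s=2\sin^2y=r^2(A-1).
\]
Since $\cos2y=1-s$ and $\sin^22y=s(2-s)$,
\[
\frac{a_{rr}}a=\frac{A^{-1}-A^{-2}}{r^2},\qquad
\frac{b_y}a=\frac{(1-s)(1+A^{-1})}{r^2}
+\frac{s(2-s)(A^{-1}-A^{-2})}{2r^4}.
\]
Adding and substituting $s=r^2(A-1)$, we find
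\[
\frac{a_{rr}+b_y}{a}
=\frac2{r^2}-(A-1)\Bigl(1+A^{-1}+\frac12(1-A^{-1})^2\Bigr)=\frac2{r^2}-V .
\]
Now let $u=\int_{N_1\pi}^fa\,dy$. By the chain rule, and because
$b(r,N_1\pi)=0$,
\begin{align*}
u_{tt}-u_{rr}
&=a(f_{tt}-f_{rr})+a_y(f_t^2-f_r^2)-2a_rf_r-\int_{N_1\pi}^fa_{rr}\,dy\\
&=\frac{\cS[f]}{a(r,f)}-\int_{N_1\pi}^f(a_{rr}+b_y)\,dy
=\frac{\cS[f]}{a(r,f)}-\frac{2u}{r^2}+\int_{N_1\pi}^fVa\,dy .
\end{align*}
Subtract the same identity with $\phi$ in place of $f$, and use
$r^2\square_5(r^{-2}u)=u_{tt}-u_{rr}+2r^{-2}u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\tilde A(x,z)$ and $\tilde V(x,z)$ be the values of $A$ and $V$ at
$y=\phi+rz/\jx$. For $r\le1$ we have
$\tilde A=1+2r^{-2}\sin^2(rz/\jx)$, which is a smooth function of $(r^2,z)$.
For $r\ge1$ all derivatives of $\tilde A$ are bounded when $z$ is bounded.
Since also $\tilde A\ge1$, the functions
\[
P(x,z)=\int_0^z\tilde A^{1/2}\,dz',\qquad
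W(x,z)=\int_0^z\tilde V\tilde A^{1/2}\,dz'
\]
are admissible. As $P_z\ge1$, the map $P(x,\cdot)$ has an inverse $Q(x,\cdot)$
with $|Q(x,z)|\le|z|$. Implicit differentiation shows that $Q$ is admissible,
and hence so is $K(x,z)=W(x,Q(x,z))$. Changing variables in \eqref{eq:def} gives
\[
\Phi=\cT_Pg,\qquad g=\cT_Q\Phi,\qquad F=h+\cT_K\Phi .
\]

By Lemma \ref{lem:Sob} with $m=k$ and $m=k-1$, the map $g\mapsto\Phi$ is a
bijection of $X^k(I)$. It also induces a bijection of the Cauchy data in
$H^k_\rad\times H^{k-1}_\rad$. By Lemma \ref{lem:Phi} and Remark \ref{rem:sol},
$g$ solves \eqref{eq:g} if and only if $\square_5\Phi=h+\cT_K\Phi$, that is,
\begin{equation}\label{eq:Duh}
\Phi(t)=\Phi_L(t)+\int_0^tS(t-s)F(s)\,ds,\qquad
S(t)=\frac{\sin(t|\nabla|)}{|\nabla|}.
\end{equation}
Here $\Phi_L\in X^k(\R)$ is the free wave with the same data as $\Phi$.

Put $n(t)=\|\Phi(t)\|_{H^k}+\|\Phi_t(t)\|_{H^{k-1}}$. The linear energy
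inequality is
\[
n(t)\lesssim(1+t)\Bigl(n(0)+\int_0^t\|F(s)\|_{H^{k-1}}\,ds\Bigr).
\]
Since $\cT_K$ is Lipschitz on bounded subsets of $H^k_\rad$, Picard iteration
gives a unique solution of \eqref{eq:Duh} for a time depending only on a bound
for $n(0)$. So there is a unique maximal solution, and $n$ is unbounded if
$T<\infty$.

Suppose that $T<\infty$ and that $\jx g$ is bounded on $[0,T)\times\R^5$. Then
$\jx\Phi=P(x,\jx g)$ is bounded too, and Lemma \ref{lem:Sob} gives
$\|F\|_{H^k}\lesssim1+n$. By Gronwall's inequality $n$ is bounded, which is a
contradiction.
\end{proof}

\section{Non-blowup of the $L^\infty$-norm of $\Phi$}\label{sec:global}

Let $g$ be the maximal solution, and let $f$, $\Phi$, $F$ be as above. Recall
that $\Phi,F\in C([0,T),H^4_\rad)$. We start with the consequences of energy
conservation.

\begin{lem}\label{lem:energy}
The energy $E$ is finite and constant on $[0,T)$, and for all $r>0$
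\begin{equation}\label{eq:point}
\sin^2f(t,r)\le2\sqrt{Er},\qquad |f(t,r)|\le\sqrt{2E/r}.
\end{equation}
\end{lem}

\begin{proof}
On a compact time interval, Lemma \ref{lem:Sob}(i) gives
$|g|+|g_t|+|g_r|\lesssim\jx^{-2}$. Thus $f(t,0)=N_1\pi$, $f(t,\infty)=0$,
$|\sin f|\lesssim r\jx^{-2}$, and
\[
e\lesssim r^4(g_t^2+g_r^2)+r^2\jx^{-4}.
\]
So $\int_0^\infty e\,dr$ is bounded on that interval. Multiplying \eqref{eq:f}
by $f_t$ gives $\partial_te=\partial_rj$, where $j=(r^2+2\sin^2f)f_tf_r$. Since
$|j|\le e$, the time integral of $j$ tends to zero as $r\to0$ and along a
sequence $r\to\infty$. Hence $E$ is constant. Finally, by Cauchy--Schwarz and
\eqref{eq:E},
\[
\sin^2f(t,r)\le2\int_0^r|f_r\sin f|\,d\rho\le2\sqrt{Er},\qquad
|f(t,r)|\le\int_r^\infty|f_r|\,d\rho\le\sqrt{2E/r}.\qedhere
\]
\end{proof}

For $v\in H^4_\rad$ define
\[
Dv=rv_r+3v=r^{-2}\partial_r(r^3v).
\]
The formula $v(r)=r^{-3}\int_0^r\rho^2Dv(\rho)\,d\rho$ and
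Lemma \ref{lem:Sob}(i) give
\begin{equation}\label{eq:D}
3\|v\|_{L^\infty}\le\|Dv\|_{L^\infty}\lesssim\|v\|_{H^4}.
\end{equation}

\begin{lem}[Linear estimate]\label{lem:lin}
For $v\in H^4_\rad$ and $t>0$,
\[
\|DS(t)v\|_{L^\infty}\le2t^{-1/2}\|r^{3/2}Dv\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
First let $v$ be a radial Schwartz function. Extend $w=S(t)v$ evenly in $r$.
Then $Z=rDw=r^2w_r+3rw$ is smooth and odd in $r$, and
\[
Z_{rr}=r^2w_{rrr}+7rw_{rr}+8w_r=rD\Bigl(w_{rr}+\frac4rw_r\Bigr)=Z_{tt}.
\]
The Cauchy data of $Z$ are $(0,rDv)$, so d'Alembert's formula gives
\[
DS(t)v\,(r)=\frac1{2r}\int_{|r-t|}^{r+t}\rho\,Dv(\rho)\,d\rho .
\]
By \eqref{eq:D} and density, this identity holds for all $v\in H^4_\rad$. It
remains to note that
\[
\frac1{2r}\int_{|r-t|}^{r+t}\rho^{-1/2}\,d\rho
=\frac{2\min(r,t)}{r\bigl(\sqrt{r+t}+\sqrt{|r-t|}\bigr)}\le2t^{-1/2}.\qedhere
\]
\end{proof}

\begin{lem}[Nonlinear estimate]\label{lem:nonlin}
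There is $C_1>0$, depending only on $E$ and $\phi$, such that
\[
\|r^{3/2}DF(t)\|_{L^\infty}\le C_1\bigl(1+\|D\Phi(t)\|_{L^\infty}\bigr),
\qquad0\le t<T.
\]
\end{lem}

\begin{proof}
Fix $t$ and $r>0$. Let $J$ be the closed interval with endpoints $\phi(r)$ and
$f(t,r)$, and let
\[
\mu=\max_{y\in J}\,(A(r,y)-1)=\frac2{r^2}\max_{y\in J}\sin^2y .
\]
If $r\le1$, then $\phi(r)=f(t,0)$, so every $y\in J$ equals $f(t,\rho)$ for some
$\rho\le r$. By \eqref{eq:point}, $\mu\le4\sqrt E\,r^{-3/2}$. If $r\ge1$, then
$\mu\le2r^{-2}$. In both cases
\begin{equation}\label{eq:mu}
\mu\le(2+4\sqrt E)\,r^{-3/2}.
\end{equation}
We have $r\partial_rA=-2(A-1)$, and
$dV/dA=\frac12(3-A^{-2}+2A^{-3})\in[1,\frac52]$. Therefore, for $y\in J$,
\begin{equation}\label{eq:V}
0\le V\le2\mu,\qquad|r\partial_rV|\le5\mu,\qquad
0<\partial_r(ra)=a+\frac{r^2}a\le2a .
\end{equation}

Let $V_*=V(r,f(t,r))$. Apply $D(r^{-2}u)=r^{-2}\partial_r(ru)$ to the two
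integrals in \eqref{eq:def}. The terms containing $f_r$ cancel in
$DF-V_*D\Phi$, and we are left with
\begin{align*}
DF-V_*D\Phi={}&Dh+\frac1r\bigl(V_*-V(r,\phi)\bigr)a(r,\phi)\,\phi'\\
&+\frac1{r^2}\int_\phi^f\Bigl((V-V_*)\,\partial_r(ra)+ra\,\partial_rV\Bigr)dy .
\end{align*}
The first two terms on the right vanish outside $1\le r\le2$. On that interval
they are bounded by a constant $C_\phi$ depending only on $\phi$. By
\eqref{eq:V} the integrand is at most $9\mu a$ in absolute value, so the last
term is at most $9\mu|\Phi|$. Using \eqref{eq:D}, we conclude that
\[
|DF|\le C_\phi\mathbf 1_{\{1\le r\le2\}}+5\mu\|D\Phi(t)\|_{L^\infty}.
\]
Together with \eqref{eq:mu}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T<\infty$. By \eqref{eq:D}, the function
$M(t)=1+\|D\Phi(t)\|_{L^\infty}$ is continuous on $[0,T)$, and
\[
C_0=1+\sup_{0\le t\le T}\|D\Phi_L(t)\|_{L^\infty}<\infty .
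\]
Apply $D$ to \eqref{eq:Duh}. Lemmas \ref{lem:lin} and \ref{lem:nonlin} give
\[
M(t)\le C_0+2C_1\int_0^t(t-s)^{-1/2}M(s)\,ds .
\]
Choose $\lambda>0$ so that
$2C_1\int_0^\infty\tau^{-1/2}e^{-\lambda\tau}\,d\tau\le\frac12$. For $t<T$, the
finite number $M_*=\max_{0\le s\le t}e^{-\lambda s}M(s)$ then satisfies
$M_*\le C_0+\frac12M_*$. Hence $M\le2C_0e^{\lambda T}$ on $[0,T)$.

Since $a\ge r$, we have $|g|\le|\Phi|\le M/3$. For $r\ge1$, \eqref{eq:point}
also gives $r|g|=|f-\phi|\le\sqrt{2E}+\|\phi\|_{L^\infty}$. Thus $\jx g$ is
bounded on $[0,T)\times\R^5$, contrary to Proposition \ref{prop:local}.
\end{proof}

\appendix

\section{Estimates in Sobolev spaces}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:Sob}]
Let $B_\xi$ be the unit ball centered at $\xi\in\R^5$, and put
$|v|_\xi^2=\sum_{j\le m}\|\nabla^jv\|_{L^2(B_\xi)}^2$. We use the following
standard facts, which hold uniformly in $\xi$. As $m>5/2$, the space
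$H^m(B_\xi)$ is an algebra and embeds in $C^{m-3}(\overline{B_\xi})$. Also
\[
\|\partial^{\alpha_1}v\cdots\partial^{\alpha_j}v\|_{L^2(B_\xi)}
\lesssim\|v\|_{L^\infty(B_\xi)}^{j-1}|v|_\xi,\qquad
|\alpha_1|+\dots+|\alpha_j|\le m .
\]
(See \cite[Chapter 13, \S3]{Ta} for the whole space; an extension operator gives
the case of a ball.) For admissible $K$, combine this with the chain rule and
the bound $|(\partial_x^\beta K)(x,v)|\le C(\|v\|_{L^\infty})|v|$. The result is
Moser's inequality
\begin{equation}\label{eq:Moser}
|K(\cdot,v)|_\xi\le C(\|v\|_{L^\infty})\,|v|_\xi .
\end{equation}
Fubini's theorem and the Leibniz rule give
\begin{equation}\label{eq:Fub}
\|u\|_{H^m}^2\sim\int_{\R^5}|u|_\xi^2\,d\xi,\qquad
|\jx^{\pm1}u|_\xi\lesssim\langle\xi\rangle^{\pm1}|u|_\xi .
\end{equation}
Finally, $B_\xi$ has $\gtrsim\langle\xi\rangle^4$ pairwise disjoint images under
rotations about the origin. So for radial $u$,
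\begin{equation}\label{eq:rot}
|u|_\xi\lesssim\langle\xi\rangle^{-2}\|u\|_{H^m}.
\end{equation}

Part (i) follows from \eqref{eq:rot} and the embedding. By \eqref{eq:Moser} and
\eqref{eq:Fub} we have $|\cT_Ku|_\xi\le C(\|\jx u\|_{L^\infty})|u|_\xi$.
Squaring and integrating in $\xi$ gives the inequality in (ii).

For the rest of (ii), note that multiplication by a function $p$ has norm
$\lesssim\sup_\xi|p|_\xi$ on $H^m$, by \eqref{eq:Fub} and the algebra property.
Let $u$ range over a bounded subset of $H^m_\rad$. By \eqref{eq:rot},
$\sup_\xi|\jx u|_\xi\lesssim\|u\|_{H^m}$. Applying \eqref{eq:Moser} to
$\partial_z^jK(x,z)-\partial_z^jK(x,0)$, we see that the multipliers
$(\partial_z^jK)(x,\jx u)$, $j=1,2$, are uniformly bounded on $H^m$. Let $L(u)$
be multiplication by $K_z(x,\jx u)$. Then
\begin{align*}
\cT_K(u+w)-\cT_Ku&=\int_0^1L(u+\theta w)\,w\,d\theta,\\
L(u+w)-L(u)&=\jx w\int_0^1K_{zz}\bigl(x,\jx(u+\theta w)\bigr)\,d\theta .
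\end{align*}
The second identity shows that $L$ is Lipschitz in operator norm on bounded
sets. The first then shows that $\cT_K$ is $C^1$ with derivative $L$, and
Lipschitz on bounded sets.
\end{proof}

\end{document}
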